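\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Modularity of $q$-Hypergeometric Systems\\ and Their Connection Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
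\maketitle

\begin{abstract}
We prove that the $q$-difference system attached to any multiple Jackson integral of $q$-Pochhammer symbols and theta functions is modular. The system and its modular transform are joined by an invertible matrix of moderate growth which continues in $q$ across the unit circle. Neither convergence nor genericity is assumed. This confirms an expectation of Garoufalidis and Wheeler, in a form that allows matrix factors of automorphy. In the Fuchsian case the connection matrix then transforms like a Jacobi form. We apply the result to the $q$-convolution, to the variants of the $q$-hypergeometric equation and to finite multisums.
\end{abstract}

\section{Introduction}

Euler's integral solves the connection problem for the Gauss hypergeometric equation, and the answer is a matrix of gamma functions. For Heine's series ${}_2\phi_1$ the integral becomes a Jackson sum, and the matrix connecting $x=0$ with $x=\infty$ is made of quotients of
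\[
\theta(x)=\theta(x;q)=(x;q)_\infty(q/x;q)_\infty,\qquad (x;q)_\infty=\prod_{m\ge0}(1-q^mx)
\]
(see \cite[Chapter 4]{GR}). This answer has a symmetry which cannot be seen in the equation. Put $\e(z)=e^{2\pi iz}$ and
\[
x=\e(z),\qquad q=\e(\tau),\qquad \tilde x=\e(z/\tau),\qquad \tilde q=\e(-1/\tau).
\]
The theta function changes by an elementary factor under $(x,q)\mapsto(\tilde x,\tilde q)$. The product $(x;q)_\infty$ does not, but the quotient
\begin{equation}\label{eq:phi}
\phi(z,\tau)=\frac{(\tilde x;\tilde q)_\infty}{(x;q)_\infty}
\end{equation}
continues meromorphically from $\im\tau>0$ to $\C'=\C\setminus(-\infty,0]$. It is Faddeev's quantum dilogarithm \cite{Fad}, up to a change of variable and inversion.

Many more equations are solved by Jackson integrals. The $q$-middle convolution of Sakai and Yamaguchi \cite{SY} produces them systematically. Arai and Takemura \cite{AT,AT2} studied the convergence of these integrals. In \cite{AT} they obtained integral solutions of the variants of the $q$-hypergeometric equation \cite{HMST}, and asked about their global behaviour. All these integrals have the form
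\begin{equation}\label{eq:jackson}
\sum_{k\in\Z^r}F(x,q^k\xi),
\end{equation}
where $F(x,s)$ is a product of factors $(u;q)_\infty^{\pm1}$ and $\theta(u)^{\pm1}$ with monomial arguments $u$. Every such $F$ defines $q$-difference systems of finite rank \cite{Aom,Sab}, even if the sum diverges. We call them $q$-hypergeometric systems. Connection formulas in terms of theta functions are known for several families with generic parameters \cite{Mim,AoK,FN}.

Garoufalidis and Wheeler \cite{GW} proposed a general principle behind such formulas. They call an equation modular if, for a suitable fundamental matrix $U$ and up to weight factors, $U(\tilde x,\tilde q)U(x,q)^{-1}$ continues to $\tau\in\C'$, and similarly for the other elements of $\mathrm{SL}_2(\Z)$. They proved this for the equation of ${}_r\phi_{r-1}$ and for three equations from Chern--Simons theory, by evaluating explicit integrals. They stated the expectation that all proper $q$-hypergeometric modules are modular.

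We prove modularity for all $q$-hypergeometric systems, with any number of variables and summations (Theorem~\ref{thm:main}). Here is the simplest case. Let $Y(qx)=A(x,q)Y(x)$ come from an integrand whose arguments $u$ are monomials in $q$, $x$ and $s_1,\dots,s_r$. Then there is an invertible meromorphic matrix $\Omega(z,\tau)$ on $\C\times\C'$ such that
\begin{gather}
\Omega(z+\tau,\tau)=\Omega(z,\tau)A(x,q)^{-1},\qquad \Omega(z-1,\tau)=A(\tilde x,\tilde q)\,\Omega(z,\tau),\label{eq:introS}\\
\Omega(z,\tau)=\Omega\Bigl(\frac z{\tau+1},\frac\tau{\tau+1}\Bigr)\Omega(z,\tau+1).\label{eq:three}
\end{gather}
For general $\tau$, the matrices $\Omega^{\pm1}$ have finitely many poles and at most exponential growth on each strip $|\re(z/\sqrt\tau)|\le C$. This last property is a strong restriction: the equation $y(qx)=2y(x)$ already has no such $\Omega$. Note that $\Omega^{-1}$ is a fundamental matrix which remains defined on $|q|=1$.

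Suppose that the system is Fuchsian, with normalized local solutions $U_0$, $U_\infty$ and connection matrix $P=U_\infty^{-1}U_0$. We show that
\begin{gather*}
\Omega=U_0(\tilde x,\tilde q)J^0(\tau)U_0(x,q)^{-1}=U_\infty(\tilde x,\tilde q)J^\infty(\tau)U_\infty(x,q)^{-1},\\
P(\tilde x,\tilde q)=J^\infty(\tau)P(x,q)J^0(\tau)^{-1},
\end{gather*}
where $J^0$ and $J^\infty$ do not depend on $z$. It follows that invariants such as $\operatorname{tr}P(x_1,q)^{-1}P(x_2,q)$ are rational in the Weierstrass functions and in $g_2$, $g_3$. This holds however many summations there are, and also in logarithmic cases.

Our form of modularity differs from that of \cite{GW} in two ways. We allow a matrix $J(\tau)$ where they have diagonal powers of $\tau$. We prove their three-term relation \eqref{eq:three}, but not their four-term relation. Section~\ref{sec:remarks} lists what remains open.

The proof evaluates no integral. The system is the cohomology of the shifts $s\mapsto qs$ on a space of integrands. We show that it is also the cohomology of the whole lattice $\Z\tau+\Z$ on a sheaf of functions of moderate growth, and this second description does not depend on the choice of a basis of the lattice. The idea of replacing $q$-Pochhammer symbols by $\phi$ goes back to work on $|q|=1$ \cite{JM}. Takeyama \cite{Tak} used it to pair the $q$- and $\tilde q$-cohomologies for one-dimensional integrals of Jordan--Pochhammer type. See also \cite{BDP} for the factorization of such integrals, and \cite{GRW} for recent work on solutions at $|q|=1$.

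Section~\ref{sec:def} contains the definitions and the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:conn} treats connection matrices and composition factors. Section~\ref{sec:app} gives the applications. The word \emph{general} always means outside a countable union of proper analytic subsets.

\section{Jackson integrals and modular systems}\label{sec:def}

Fix integers $p,r\ge0$ and $L\ge1$. We use the variables $x=\e(z)$ and $s=\e(w)$, with $z\in\C^p$ and $w\in\C^r$. Parameters of an equation are counted among the $x_j$. Let $\Lambda=\Z\tau+\Z$, regarded as a group of functions of $\tau$. An \emph{integrand of level $L$} is a finite product
\begin{equation}\label{eq:F}
F=\prod_j f_j(u_j)^{\varepsilon_j},\qquad u_j=\e(\zeta_j),\qquad \zeta_j=\ell_j(z,w)+\chi_j .
\end{equation}
Here $f_j(u)$ is either $(u;q)_\infty$ or $\theta(u)$, $\varepsilon_j=\pm1$, $\ell_j$ is a non-zero linear form with integer coefficients, and $\chi_j\in L^{-1}\Lambda$. Powers $s^\mu$ are included through $\theta(s)/\theta(q^\mu s)$, which satisfies the same equation. Set
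\[
\K=\overline\Q\bigl(q^{1/L}\bigr),\qquad R=\K\bigl[x^{\pm1},s^{\pm1}\bigr],\qquad
F_m=\prod_jf_j\bigl(q^{\varepsilon_jm}u_j\bigr)^{\varepsilon_j},\qquad V=\bigcup_{m\ge0}RF_m .
\]
The union is increasing, and $V$ is stable under all shifts $x_j\mapsto q^{\pm1}x_j$ and $s_j\mapsto q^{\pm1}s_j$. Only rational functions enter this structure. So we may treat $F$ as a symbol, with no restriction on $|q|$.

Let $\Z^r$ act by the shifts in $s$. The groups $H^i(\Z^r,V)$ are the cohomology of the Koszul complex of these shifts minus one, which is the $q$-de Rham complex of Aomoto \cite{Aom}. Put
\[
M^i=\K(x)\otimes_{\K[x^{\pm1}]}H^i(\Z^r,V).
\]
This space has finite dimension. Indeed, Sabbah \cite{Sab} proved that holonomic $q$-difference modules have finite rank and are preserved by inverse images, tensor products and direct images. The module $V$ is a tensor product of inverse images of holonomic modules in one variable.

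\begin{Definition}
Let $e$ be a basis of $M^i$, written as a column. The shift $x\mapsto q^kx$, $k\in\Z^p$, sends $e$ to $A_ke$ with $A_k\in\mathrm{GL}_n(\K(x))$. We call
\begin{equation}\label{eq:system}
Y\bigl(q^kx\bigr)=A_k(x,q)Y(x)
\end{equation}
a \emph{$q$-hypergeometric system of level $L$}.
\end{Definition}

The top group $H^r$ is $V$ modulo total differences. If the sums \eqref{eq:jackson} converge absolutely for all elements of $V$, then the sums of representatives of $e$ solve the system with $i=r$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ we write
\[
\omega=c\tau+d,\qquad \omega'=a\tau+b,\qquad (f|\gamma)(z,\tau)=f(z/\omega,\omega'/\omega),\qquad x_\gamma=x|\gamma,\qquad q_\gamma=q|\gamma .
\]
Let $\C_\gamma=\{\tau\mid\omega\in\C'\}$. It is empty only if $(c,d)=(0,-1)$, a case which we exclude. On $\C_\gamma$ let $\rho=\sqrt\omega$ with $\re\rho>0$. For $\nu\in\Lambda$, let $\langle\nu\rangle$ be the coefficient of $\tau$ in the basis $(\tau,1)$, and let $\langle\nu\rangle_\gamma$ be the coefficient of $\omega'$ in the basis $(\omega',\omega)$. We use the same notation componentwise. Translation of $z$ by $\nu$ multiplies $x$ by $q^{\langle\nu\rangle}$ and $x_\gamma$ by $q_\gamma^{\langle\nu\rangle_\gamma}$.

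\begin{Definition}
A meromorphic function on $\C^p\times\C_\gamma$ is \emph{moderate} if the following holds for each $j$ and for general values of the variables other than $z_j$. On every strip $|\re(z_j/\rho)|\le C$ it has finitely many poles and is $O\bigl(e^{C'|z_j|}\bigr)$ at infinity for some $C'$.

Let $(A_k)$ be a $q$-difference system rational in $x$, and $(A'_k)$ a $q_\gamma$-difference system rational in $x_\gamma$. A \emph{$\gamma$-intertwiner} from $A$ to $A'$ is an invertible meromorphic matrix $\Omega$ on $\C^p\times\C_\gamma$ such that $\Omega^{\pm1}$ are moderate and
\begin{equation}\label{eq:inter}
\Omega(z+\nu,\tau)=A'_{\langle\nu\rangle_\gamma}\,\Omega(z,\tau)\,A_{\langle\nu\rangle}^{-1},\qquad \nu\in\Lambda^p .
\end{equation}
The system $A$ is \emph{modular} for a subgroup $\Gamma\subset\mathrm{SL}_2(\Z)$ if there is a $\gamma$-intertwiner from $A$ to $A|\gamma$ for every $\gamma\in\Gamma$.
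\end{Definition}

\begin{Theorem}\label{thm:main}
Every $q$-hypergeometric system of level $L$ is modular for the principal congruence subgroup $\Gamma(L)$. The intertwiners $\Omega_\gamma$ can be chosen so that $\Omega_\gamma=I$ when $c=0$, and
\begin{equation}\label{eq:cocycle}
\Omega_{\gamma\gamma'}=(\Omega_\gamma|\gamma')\,\Omega_{\gamma'}
\end{equation}
whenever $\C_{\gamma'}\cap\C_{\gamma\gamma'}$ meets the real axis.
\end{Theorem}

For $L=1$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the matrix $\Omega=\Omega_S$ satisfies \eqref{eq:introS}. Equation~\eqref{eq:three} follows from \eqref{eq:cocycle} and $S=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, since both factors differ from $S$ by upper unipotent matrices.

\begin{Remark}
Let $p=1$ and let $\tau$ be general. Every orbit of $\Lambda$ has infinitely many points in a sufficiently wide strip. So \eqref{eq:inter} forces the poles of an intertwiner to lie on the finitely many orbits of the poles of $A_1^{\pm1}$ and $A_1'^{\pm1}$, as required in \cite{GW}.

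For $y(qx)=2y(x)$, an $S$-intertwiner would therefore have no poles and no zeros. It would be a multiple of $e^{\kappa z}$ with $e^\kappa=e^{\kappa\tau}=1/2$, which is impossible for general $\tau$.
\end{Remark}

\section{Modularity of $q$-hypergeometric systems}\label{sec:proof}

Fix an integrand $F$ of level $L$ and $\gamma\in\Gamma(L)$. We assume $c\ne0$. For $c=0$ the same construction, with $\Phi_\gamma=1$ below, gives the identity matrix.

\subsection{Functions of moderate growth and the integrand}

Let $B_m=\C_\gamma\times\R^m$, and map $\C_\gamma\times\C^m$ to $B_m$ by $(\tau,z)\mapsto(\tau,\sigma)$ with $\sigma=\re(z/\rho)$. For an open set $W\subset B_m$, let $\cE^\circ_m(W)$ consist of the holomorphic functions on the preimage of $W$ which have a bound $Ce^{C|z|}$ over each compact subset of $W$. Let $\cE_m$ be the sheaf obtained from $\cE_m^\circ$ by inverting the non-zero elements of $\overline\Q\bigl[q^{1/L}\bigr]$ and their transforms by $\gamma$. Its stalks are integral domains, and $\Lambda^m$ acts on $(B_m,\cE_m)$ by translation.

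We use two elementary facts. First, translation by $1$ or by $\omega$ increases $\sigma$, by $\re\rho^{-1}$ or by $\re\rho$. Second, $x_j^{\pm1}$, $(x_j|\gamma)^{\pm1}$ and $\e\bigl(z_j^2/\omega\bigr)^{t}$, $t\in\R$, define sections of $\cE_m^\circ$. The last function is the reason for the choice $\rho=\sqrt\omega$.

We recall the properties of $\phi$ on $\C\times\C'$ (see \cite{Fad} and \cite[Appendix A]{AK}). It satisfies
\begin{equation}\label{eq:phifun}
\phi(z+\tau,\tau)=(1-x)\phi(z,\tau),\qquad \phi(z-1,\tau)=(1-\tilde x)^{-1}\phi(z,\tau).
\end{equation}
Its poles are $z=-m-m'\tau$ with $m\ge1$, $m'\ge0$. Its zeros are $z=m+m'\tau$ with $m\ge0$, $m'\ge1$. At one end of a strip $|\re(z/\sqrt\tau)|\le C$ it tends to $1$. At the other end it is asymptotic to the exponential of a quadratic polynomial with leading term $\pi iz^2/\tau$. Both limits are locally uniform in $\tau$.

For $\im\tau>0$ put $\phi_\gamma=(x_\gamma;q_\gamma)_\infty/(x;q)_\infty$, in one variable $z$. If $c>0$, then
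\[
\phi_\gamma(z,\tau)=\prod_\nu\phi(z+\nu,\omega),
\]
where $\nu$ runs over the $c$ elements of $\Lambda$ of the form $t+t'\omega$ with $-1<t\le0\le t'<1$. Indeed, $\e(\omega)=q^c$ and $\e(-1/\omega)=q_\gamma^c$, and both $\langle\nu\rangle$ and $\langle\nu\rangle_\gamma$ run over $0,\dots,c-1$. If $c<0$, then $\phi_\gamma=1/(\phi_{\gamma^{-1}}|\gamma)$. In both cases $\phi_\gamma$ continues to $\C\times\C_\gamma$ and has the following property.
\begin{itemize}
\item[$(*)$] Locally in $\tau$ there is $C$ such that one of the functions $\phi_\gamma^{\pm1}$ is a section of $\cE_1^\circ$ over $\sigma>C$, and the other is a section over $\sigma<-C$.
\end{itemize}
Jacobi's transformation formula gives
\begin{equation}\label{eq:Theta}
\theta(x_\gamma;q_\gamma)=\Theta_\gamma(z,\tau)\,\theta(x;q),
\end{equation}
where $\Theta_\gamma$ is the exponential of a quadratic polynomial in $z$. Its leading term is $\pi icz^2/\omega$, and its coefficients are holomorphic on $\C_\gamma$. Thus $\Theta_\gamma$ is a unit of $\cE_1^\circ$.

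Since $\gamma\in\Gamma(L)$, we have $u_j|\gamma=q_\gamma^{n_j}\e(\zeta_j/\omega)$ with $n_j\in\Z$. Hence the function
\[
\Phi_\gamma=(F|\gamma)/F,
\]
first defined for $\im\tau>0$, continues meromorphically to $\C^{p+r}\times\C_\gamma$.

The sheaf $\cE=\cE_{p+r}$ is an $R$-algebra in two ways, through $f\mapsto f$ and through $f\mapsto f|\gamma$. Tensoring with $V$ gives two sheaves on $B_{p+r}$,
\[
\cV=\bigcup_m\cE\,F_m,\qquad \cV_\gamma=\bigcup_m\cE\,(F_m|\gamma),
\]
where the unions are taken locally. Their sections are meromorphic multiples of the symbols $F$ and $F|\gamma$. The group $\Lambda^{p+r}$ acts on both: an element $\nu$ acts on $\cE$ by translation, and on $V$ by the shift with exponent $\langle\nu\rangle$ or $\langle\nu\rangle_\gamma$ respectively.

\begin{Proposition}\label{prop:kernel}
The rule $F|\gamma\mapsto\Phi_\gamma F$ defines an $\cE$-linear and $\Lambda^{p+r}$-equivariant isomorphism $\cV_\gamma\to\cV$.
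\end{Proposition}

\begin{proof}
The rule identifies the meromorphic multiples of the two symbols. Its equivariance is a family of identities for $\Phi_\gamma$. They are obvious for $\im\tau>0$ and persist by continuation. It remains to show that the two subsheaves correspond. Each is the product of the contributions of the factors in \eqref{eq:F}, so we may consider one factor. For a theta factor the claim follows from \eqref{eq:Theta}.

For a factor $(u;q)_\infty^\varepsilon$ with $u=\e(\zeta)$, put $u'=\e(\zeta/\omega)$. The two sheaves are generated by the elements $(q^mu;q)_\infty^\varepsilon$ and $\bigl(q_\gamma^mu';q_\gamma\bigr)_\infty^\varepsilon$, $m\in\Z$, respectively. For every $\nu\in\Lambda$ we have
\[
\bigl(q_\gamma^{\langle\nu\rangle_\gamma}u';q_\gamma\bigr)_\infty^\varepsilon
=\phi_\gamma(\zeta+\nu,\tau)^\varepsilon\,\bigl(q^{\langle\nu\rangle}u;q\bigr)_\infty^\varepsilon .
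\]
Adding a multiple of $\omega$ to $\nu$ does not change the left side, and it moves $\re((\zeta+\nu)/\rho)$ as far as we like in either direction. By $(*)$, near any given point of $B_{p+r}$ we can thus make $\phi_\gamma(\zeta+\nu,\tau)^\varepsilon$ a section of $\cE$. This proves $\cV_\gamma\subset\cV$. Adding an integer to $\nu$ does not change $\langle\nu\rangle$, and the same argument with $\phi_\gamma^{-\varepsilon}$ proves the other inclusion.
\end{proof}

\subsection{Cohomology of the period lattice}

Let $\pi\colon B_{p+r}\to B_p$ forget the last $r$ coordinates. For a $\Lambda^r$-equivariant sheaf $\mathcal F$ on $B_{p+r}$, let $\cH^i(\mathcal F)$ be the $i$-th right derived functor of
\[
\mathcal F\longmapsto(\pi_*\mathcal F)^{\Lambda^r}
\]
(see \cite[Chapter V]{Gro}). It is a sheaf on $B_p$. No basis of $\Lambda$ is used in this definition.

\begin{Proposition}\label{prop:coh}
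There are $\cE_p$-linear and $\Lambda^p$-equivariant isomorphisms
\[
\cH^i(\cV)\cong H^i\bigl(\Z^r,\cE_p\otimes_{\K[x^{\pm1}]}V\bigr),\qquad
\cH^i(\cV_\gamma)\cong H^i\bigl(\Z^r,\cE_p\otimes_{\K[x^{\pm1}],\gamma}V\bigr).
\]
In the second one $\K[x^{\pm1}]$ acts on $\cE_p$ through $f\mapsto f|\gamma$.
\end{Proposition}

\begin{proof}
Let $\varpi=1$ in the first case and $\varpi=\omega$ in the second. In this proof $s$ denotes $\e(w/\varpi)$. The subgroup $G=(\Z\varpi)^r$ acts freely and properly on $B_{p+r}$. The induced map $\bar\pi\colon B_{p+r}/G\to B_p$ is proper, and its fibres are real tori. We claim that
\begin{equation}\label{eq:claim}
\bar\pi_*\cE^\circ_{p+r}=\cE_p^\circ\bigl[s^{\pm1}\bigr],\qquad R^i\bar\pi_*\cE^\circ_{p+r}=0\quad(i>0).
\end{equation}
Higher direct images under proper maps commute with direct sums. By the Leray spectral sequence we may therefore forget one variable at a time, and assume $r=1$. The stalks of $R^i\bar\pi_*$ are then cohomology groups of a circle, and they vanish for $i\ge2$.

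A line $\re(w/\rho)=\mathrm{const}$ is mapped by $s$ to a spiral (possibly a ray) joining $0$ and $\infty$. On a strip between two such lines, $1+|w|$ is comparable with $1+\bigl|\log|s|\bigr|$. So a section over the whole circle is holomorphic for $s\in\C^*$, and is bounded by $Ce^{C|z|}\bigl(|s|^C+|s|^{-C}\bigr)$. Cauchy's estimates show that it is a Laurent polynomial in $s$ with coefficients in $\cE_p^\circ$. This settles the case $i=0$.

A class in $H^1$ is represented by a \v Cech cocycle for a cover of the circle by short arcs. It is thus a finite sum of classes, each given by one germ $f$ along one spiral $\Sigma$. Choose $s_0\in\C^*\setminus\Sigma$, put $h(s)=s^K(s-s_0)^{-2K}$ with $K$ large, and set
\[
g(s)=\frac1{2\pi i\,h(s)}\int_\Sigma\frac{f(s')h(s')}{s'-s}\,ds' .
\]
We parametrize $\Sigma$ by $w'=\rho(\sigma_0+it)$, so that $g$ is holomorphic in all the variables. The product $fh$ decays like a positive power of $|s'|$ at $0$ and of $1/|s'|$ at $\infty$. If $s$ lies over a closed arc not containing $\sigma_0$, then $|s'-s|$ is bounded below by a fixed multiple of $|s'|$. Finally, $1/h$ is a Laurent polynomial. Hence $g$ is a section of $\cE^\circ$ over the complement of $\sigma_0$. By moving $\Sigma$ slightly we continue $g$ across $\Sigma$ from either side, with the same bounds. The two continuations differ by $\pm f$. So the class is zero, and \eqref{eq:claim} is proved.

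The group $G$ fixes the generators $F_m$, respectively $F_m|\gamma$. So $\cV$, respectively $\cV_\gamma$, descends to a filtered inductive limit of copies of $\cE^\circ_{p+r}$ on $B_{p+r}/G$. The functors $R^i\bar\pi_*$ commute with such limits. By \eqref{eq:claim} the higher direct images vanish, and the direct image is the tensor product in the statement.

The functor defining $\cH^0$ is $\bar\pi_*$ followed by the invariants of $\Lambda^r/G$. We identify this quotient with $\Z^r$ by $\langle\cdot\rangle$, respectively $\langle\cdot\rangle_\gamma$. The spectral sequence of the composite functor has only one non-zero row, and its edge map is the required isomorphism. Linearity and equivariance follow from functoriality.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cR$ be obtained from $\cE_p$ by inverting the non-zero elements of $\K[x^{\pm1}]$ and their transforms by $\gamma$. Localization is exact, and $\cR$ is an algebra over the field $\K(x)$ in two ways. So Propositions~\ref{prop:kernel} and~\ref{prop:coh} give $\Lambda^p$-equivariant isomorphisms
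\[
\cR\otimes_{\K(x),\gamma}M^i\;\cong\;\cR\otimes_{\cE_p}\cH^i(\cV_\gamma)\;\cong\;\cR\otimes_{\cE_p}\cH^i(\cV)\;\cong\;\cR\otimes_{\K(x)}M^i .
\]
Write the image of the basis $e$ as $\Omega_\gamma e$. Then $\Omega_\gamma$ and its inverse are matrices of global sections of $\cR$. In particular, they are meromorphic on $\C^p\times\C_\gamma$. Equivariance is exactly \eqref{eq:inter} with $A'=A|\gamma$.

Locally on $B_p$, each entry is a section of $\cE_p^\circ$ divided by a polynomial in $x$, $q^{1/L}$ and a polynomial in their transforms. There are countably many such polynomials. For general values of the variables other than $z_j$, none of them vanishes identically in $z_j$. Each then has finitely many zeros on a strip, and its reciprocal grows at most exponentially at the two ends. A closed strip lies over a compact subset of $B_p$, so $\Omega_\gamma^{\pm1}$ are moderate.

We turn to \eqref{eq:cocycle}. The set $\C_{\gamma'}\cap\C_{\gamma\gamma'}$ is the union of $\C\setminus\R$ and a real interval, and so it is connected. The identity
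\begin{equation}\label{eq:Phicoc}
\Phi_{\gamma\gamma'}=(\Phi_\gamma|\gamma')\,\Phi_{\gamma'}
\end{equation}
holds there by continuation from $\im\tau>0$. It suffices to prove \eqref{eq:cocycle} at the points $\tau_0$ of the interval where $q$, $q_{\gamma'}$ and $q_{\gamma\gamma'}$ are transcendental, because only countably many points are left out.

Propositions~\ref{prop:kernel} and~\ref{prop:coh} hold, with the same proofs, when $\tau$ is fixed at $\tau_0$. None of the inverted elements vanishes identically at $\tau_0$. So evaluation at $\tau_0$ maps each sheaf to its version with fixed $\tau$. It commutes with multiplication by $\Phi$ and with the edge maps. Hence the three matrices at $\tau_0$ are the ones given by the construction with fixed $\tau$.

In the construction of $\Omega_\gamma$ at $\gamma'\tau_0$, multiply the variables $z$ and $w$ by the positive number $c'\tau_0+d'$, where $(c',d')$ is the second row of $\gamma'$. This carries the lattice onto $\Lambda$, and its two bases onto the bases attached to $\gamma'$ and $\gamma\gamma'$. All three numbers $\rho$ are now real and positive. So the three constructions use the same functions, namely those of exponential growth on vertical strips, and the same functor $\cH^i$. We invert the polynomials in all three sets of variables.

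The isomorphism of Proposition~\ref{prop:coh} for each of $\cV$, $\cV_{\gamma'}$, $\cV_{\gamma\gamma'}$ depends only on the corresponding basis of $\Lambda$. By \eqref{eq:Phicoc}, the isomorphisms of Proposition~\ref{prop:kernel} between these sheaves form a commutative triangle. Applying $\cH^i$ gives \eqref{eq:cocycle}.
\end{proof}

\section{Connection matrices and composition factors}\label{sec:conn}

From now on $x=\e(z)$ is one of the variables, and the others are parameters which we omit from the notation. We consider the system $Y(qx)=A(x)Y(x)$. For intertwiners we require \eqref{eq:inter} and moderate growth only in $z$.

\subsection{Connection matrices}

We call the system \emph{Fuchsian} if $A(0)$ and $A(\infty)$ are finite and invertible, and neither has two distinct eigenvalues with ratio in $q^\Z$. Let $\im\tau>0$. There is a unique matrix $\Psi_0$, holomorphic at $0$ and meromorphic on $\C$, with
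\[
\Psi_0(0)=I,\qquad \Psi_0(qx)A(0)=A(x)\Psi_0(x),
\]
and there is a similar matrix $\Psi_\infty$ at $\infty$ (see \cite{Sau}). For a constant matrix $C$, define $\theta(Cx)$ by the Laurent series of $\theta$. The normalized local solutions and the connection matrix are
\[
U_0=\Psi_0(x)\,\theta(x)\,\theta(A(0)x)^{-1},\qquad U_\infty=\Psi_\infty(x)\,\theta(x)\,\theta(A(\infty)x)^{-1},\qquad P=U_\infty^{-1}U_0 .
\]
This definition includes the logarithmic cases.

\begin{Theorem}\label{thm:conn}
Let $A$ be Fuchsian, and let $\Omega_\gamma$ be a $\gamma$-intertwiner from $A$ to $A|\gamma$. There are invertible matrices $J^0_\gamma$ and $J^\infty_\gamma$, independent of $z$ and meromorphic in $\tau$ and the parameters, such that for $\im\tau>0$
\[
\Omega_\gamma=(U_0|\gamma)\,J^0_\gamma\,U_0^{-1}=(U_\infty|\gamma)\,J^\infty_\gamma\,U_\infty^{-1},\qquad
P|\gamma=J_\gamma^\infty\,P\,\bigl(J_\gamma^0\bigr)^{-1}.
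\]
In particular, this holds for every Fuchsian $q$-hypergeometric system of level $L$ and every $\gamma\in\Gamma(L)$.
\end{Theorem}

\begin{proof}
The matrix $J=(U_0|\gamma)^{-1}\Omega_\gamma U_0$ is elliptic in $z$ by \eqref{eq:inter}. We show that it is constant in $z$ for general $\tau$ and general parameters. Put $C=A(0)$, $C'=C|\gamma$ and $G=(\Psi_0|\gamma)^{-1}\Omega_\gamma\Psi_0$. Then
\[
G(z+\nu)=C'^{\langle\nu\rangle_\gamma}\,G(z)\,C^{-\langle\nu\rangle},
\]
so the set of poles of $G$ is stable under $\Lambda$. At one end of a strip $|\re(z/\rho)|\le K$, both $x$ and $x_\gamma$ tend to $0$. Near that end $G$ has no poles, because $\Omega_\gamma$ is moderate. For large $K$ this region contains a period parallelogram. Hence $G$ is entire.

Choose a matrix $Z$ with $C'=\e(Z/\omega)$, and put $C''=\e(Z)$. By \eqref{eq:Theta},
\[
J=\theta(C''x)\,H(z)\,\theta(Cx)^{-1},\qquad H(z)=\Theta_\gamma(z,\tau)^{-1}\,\Theta_\gamma(zI+Z,\tau)\,G(z),
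\]
and $H$ is entire. Since $J$ is elliptic and $\theta(qu)=-u^{-1}\theta(u)$, we have $H(z+1)=H(z)$ and $H(z+\tau)=C''H(z)C^{-1}$. Thus $H=\sum_mH_mx^m$ with $C''H_m=H_m\,q^mC$, and only finitely many $H_m$ are non-zero. It follows that
\[
\theta(C''x)H_m=H_m\,\theta(q^mCx)=q^{-m(m-1)/2}H_m(-Cx)^{-m}\theta(Cx).
\]
Therefore $J=\sum_mq^{-m(m-1)/2}H_m(-C)^{-m}$, which does not depend on $z$. The other end of the strip gives the statement at $\infty$. Comparing the two expressions for $\Omega_\gamma$ gives the formula for $P|\gamma$.
\end{proof}

\begin{Corollary}\label{cor:alg}
Consider a Fuchsian $q$-hypergeometric system with $p=L=1$. For every $m\ge1$, the function
\[
f=\operatorname{tr}\bigl(P(z_1)^{-1}P(z_2)\cdots P(z_{2m-1})^{-1}P(z_{2m})\bigr)
\]
is a rational function of $\wp(z_j)$, $\wp'(z_j)$, $g_2$ and $g_3$, formed with the lattice $\Z\tau+\Z$.
\end{Corollary}

\begin{proof}
We first show that $P$ is meromorphic in $(x,q)$ along $\C^*\times\{q=0\}$. Put $C=A(0)$, and write $A=\sum A^{(j)}x^j$ and $\Psi_0=\sum\Psi^{(j)}x^j$. Then
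\[
q^l\Psi^{(l)}C-C\Psi^{(l)}=\sum_{j=1}^lA^{(j)}\Psi^{(l-j)} .
\]
For a suitable $K$ and all small $|q|$ we have $\|A^{(j)}\|\le|q|^{-Kj}$ for $j\ge1$. We may also assume that the operator on the left has an inverse of norm at most $|q|^{-K}$ for all $l\ge1$. By induction, $\|\Psi^{(l)}\|\le|q|^{-K'l}$ for some integer $K'$. So $\Psi_0\bigl(q^{K'+1}x\bigr)$ is holomorphic along $q=0$, and finitely many uses of the equation show that $\Psi_0(x)$ is meromorphic there. The same argument applies to $\Psi_\infty$. The Laurent series of $\theta(Cx)$ and $\theta(A(\infty)x)$ are also meromorphic along $q=0$.

The function $f$ is elliptic in each $z_j$. It is invariant under $\mathrm{SL}_2(\Z)$ by Theorem~\ref{thm:conn}, because the matrices $J$ cancel in the trace. For general $\tau$ it is rational in the $\wp(z_j)$ and $\wp'(z_j)$. Write it with a numerator of degree at most one in each $\wp'(z_j)$, over a denominator in the $\wp(z_j)$ of least degree, one of whose coefficients is $1$. The same monomials occur for uncountably many $\tau$.

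The coefficients are the unique solution of a linear system whose entries are Taylor coefficients of $f$, $\wp$ and $\wp'$ at a general point $(x_1,\dots,x_{2m})$. So they are meromorphic for $|q|<1$, including $q=0$, and the expression is valid identically in $\tau$. By uniqueness the coefficients transform under $\mathrm{SL}_2(\Z)$ with integer weights. Hence they are rational in $g_2$ and $g_3$.
\end{proof}

\subsection{Composition factors}

The $q$-middle convolution is a quotient of the $q$-convolution, so we need to pass to subquotients. Fix $\gamma$ with $c\ne0$. Let $\F$ be the field of meromorphic functions of $\tau\in\C_\gamma$ and of the logarithms of the parameters.

\begin{Theorem}\label{thm:factors}
Let $A$ and $A'$ be systems over $\F(x)$ and $\F(x_\gamma)$ which are joined by a $\gamma$-intertwiner. Then their composition factors can be ordered so that corresponding factors are joined by $\gamma$-intertwiners.
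\end{Theorem}

\begin{proof}
Let $M$ and $M'$ be the difference modules of $A$ and $A'$, and let $\mathcal M$ be the field of meromorphic functions of all the variables. The intertwiner identifies $\mathcal M\otimes M$ with $\mathcal M\otimes M'$, compatibly with the action of $\Lambda$.

Let $M_1\subset M$ be a submodule of rank $m$, and let $v$ generate $\bigwedge^mM_1$. Translation by $\omega$ multiplies $v$ by some $h\in\F(x)$ and fixes $M'$. So the coordinates $v_I$ of $v$ in a basis of $\bigwedge^mM'$ are moderate, and they satisfy $v_I(z+\omega)=h(x)v_I(z)$.

Fix general values of $\tau$ and the parameters, and write $h=h_0x^l\prod_j(1-\e(a_j)x)^{\pm1}$. By \eqref{eq:phifun} the same equation is solved, for a suitable constant $\kappa$, by
\[
g(z)=\e\bigl(lz^2/2\omega\bigr)\,e^{\kappa z}\prod_j\phi(z+a_j,\omega)^{\pm1}.
\]
Both $g$ and $1/g$ are moderate. Then $v_I/g$ is moderate and has period $\omega$, so it is rational in $x_\gamma$.

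The ratios $v_I/v_{I'}$ are thus rational in $x_\gamma$ for general values of the other variables, and they are jointly meromorphic. By Baire's theorem, the Hankel determinants of their Taylor coefficients at a general point $x_\gamma$ vanish identically from some order on. So these ratios lie in $\F(x_\gamma)$. This means that $\mathcal M\otimes M_1=\mathcal M\otimes M_1'$ for a subspace $M'_1\subset M'$. This subspace is stable under translation by $\omega'$, so it is a submodule.

Exchanging the periods $1$ and $\omega$, we see that $M_1\mapsto M'_1$ is an order-preserving bijection between the submodules of $M$ and those of $M'$. Choose bases adapted to corresponding composition series. The intertwiner becomes block triangular, and its diagonal blocks are the required intertwiners.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{$q$-convolution and variants of $q$-hypergeometric equation}

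Let $N\ge1$, and write $\kappa=q^\lambda$ and $\eta=q^\mu$. The $q$-Jordan--Pochhammer system of \cite[Section 3.2]{AT} is the $q$-convolution $c_\lambda$ of the equation satisfied by $x^\mu\prod_{j=1}^N(\alpha_jx;q)_\infty/(\beta_jx;q)_\infty$. It has rank $N+1$, and its integrand is
\[
F=\frac{\theta(s)}{\theta(\eta s)}\prod_{j=0}^N\frac{(\alpha_js;q)_\infty}{(\beta_js;q)_\infty},\qquad \alpha_0=\frac{q\kappa}x,\qquad\beta_0=\frac qx .
\]
We regard $x$, $\kappa$, $\eta$ and $\alpha_j$, $\beta_j$ $(1\le j\le N)$ as independent variables. We also allow one or both of the substitutions
\begin{equation}\label{eq:special}
\eta=1,\qquad \kappa=\eta\,\frac{\beta_1\cdots\beta_N}{\alpha_1\cdots\alpha_N},
\end{equation}
under which the middle convolution is smaller than the convolution. If the second one is made, we assume $N\ge2$. In all cases the level is $1$.

\begin{Proposition}\label{prop:JP}
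The classes of $F$ and of $sF/(s-1/\alpha_j)$, $1\le j\le N$, form a basis of $M^1$. In this basis the system in $x$ is the $q$-Jordan--Pochhammer system.
\end{Proposition}

\begin{proof}
Let $\mathcal P$ be the ring of Laurent polynomials in $s$ over the field of rational functions of the other variables. Put $a(s)=\prod_{j=1}^N(1-\alpha_js)$. If $gF\in V$, then the poles of $g$ are simple. They lie at the points $q^{-m}/\alpha_j$ $(m\ge0)$ and $q^m/\beta_j$ $(m\ge1)$, on $2N+2$ distinct $q$-orbits.

Write the total difference of $gF$ as $(\Delta g)F$. If the outermost pole of $g$ on an orbit is $q^{-m}/\alpha_j$, then that of $\Delta g$ is $q^{-m-1}/\alpha_j$. If it is $q^m/\beta_j$, then that of $\Delta g$ is the same point. For $g\in\mathcal P$, the function $\Delta g$ has a pole at $1/\alpha_0$ exactly when $g(q/\alpha_0)\ne0$. Removing poles one at a time, we see that every class is represented in $\mathcal PF/a$. We also see that $\Delta g\in\mathcal P/a$ only if $g\in(1-\alpha_0s/q)\mathcal P$. Hence $M^1\cong\mathcal P/\nabla\mathcal P$, where
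\[
\nabla g=\eta\,g(qs)\prod_{j=0}^N(1-\beta_js)-g(s)\,(1-\alpha_0s/q)\,a(s).
\]
The polynomial $\nabla s^k$ involves the degrees $k,\dots,k+N+1$. Its lowest coefficient is $\eta q^k-1$, which is non-zero for $k<0$. Its highest coefficient is a non-zero multiple of $\eta q^{k+1}\beta_1\cdots\beta_N-\kappa\alpha_1\cdots\alpha_N$, which is non-zero for $k\ge0$. Both statements remain true under \eqref{eq:special}. So the polynomials of degree at most $N$ form a complement of $\nabla\mathcal P$, which proves the first assertion.

The proof of \cite[Proposition 2.2]{AT} shows that these $N+1$ integrands satisfy the convoluted system modulo total differences. This is the second assertion.
\end{proof}

In \cite[Sections 4.1.1 and 4.2]{AT}, the variants of the $q$-hypergeometric equation are obtained, up to a power of $x$, as $q$-middle convolutions of rank two. The variant of degree two has $N=2$ and $\eta=1$. The variant of degree three has $N=3$ and both conditions \eqref{eq:special}. We use the $2\times2$ systems given there.

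\begin{Theorem}\label{thm:variants}
The $q$-Jordan--Pochhammer system and the variants of the $q$-hypergeometric equation of degrees two and three are modular in $x$ for $\mathrm{SL}_2(\Z)$. Their connection matrices obey the transformation law of Theorem~\ref{thm:conn}, and they have fundamental matrices which are meromorphic for $\tau\in\C'$.
\end{Theorem}

\begin{proof}
The first system is modular by Proposition~\ref{prop:JP} and Theorem~\ref{thm:main}. Each variant is a subquotient of it, and the remaining composition factors have rank one \cite{AT}. By Theorem~\ref{thm:factors} it suffices to show that the variants are irreducible over $\F(x)$. Then each is the only factor of rank two, and it must be matched with its own transform.

We read off the following data from the second-order equations in \cite{AT}, working modulo $q^\Z$. The coefficients of $y(x/q)$ and $y(qx)$ vanish at the points $\kappa/\beta_j$ and $1/\alpha_j$ respectively. Both characteristic roots at $0$ are $\kappa$. The roots at $\infty$ are $1$ and $\beta_1\beta_2/(\alpha_1\alpha_2)$ for $N=2$, and both are $1$ for $N=3$.

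Suppose that there is a first-order factor $y(qx)=h(x)y(x)$. By \cite{APP}, up to a rational gauge transformation,
\[
h=h_\infty\prod_{j\in J}(x-\kappa/\beta_j)\Big/\prod_{j\in J'}(x-1/\alpha_j),\qquad |J|=|J'|,
\]
where $h_\infty$ is a root at $\infty$ and $h(0)$ is a root at $0$. Therefore
\[
\kappa^{1-|J|}\equiv h_\infty\prod_{j\in J'}\alpha_j\Big/\prod_{j\in J}\beta_j \pmod{q^\Z}.
\]
For $N=2$ the variable $\kappa$ is free, so $|J|=1$, and neither value of $h_\infty$ gives an identity. For $N=3$ we have $\kappa=\beta_1\beta_2\beta_3/(\alpha_1\alpha_2\alpha_3)$, and the relation fails for each $|J|=0,1,2,3$. So there is no such factor.

The eigenvalues of the Jordan--Pochhammer system are $\eta$ and $\kappa$ at $0$, and $1$ and $\eta\prod_{j\ge1}(\beta_j/\alpha_j)$ at $\infty$. These systems and their subquotients are therefore Fuchsian, and Theorem~\ref{thm:conn} applies. Finally, $\Omega_S^{-1}$ is a fundamental matrix by \eqref{eq:inter}.
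\end{proof}

The connection matrices of these particular equations were studied in \cite{Mim,FN}. Theorem~\ref{thm:variants} obtains their modular behaviour without computing them.

\subsection{Finite multisums}

Put $[m]_\pm=(q;q)_m^{\pm1}$ for $m\ge0$, and $[m]_\pm=0$ for $m<0$. Consider
\begin{equation}\label{eq:multisum}
\mathsf S(m)=\sum_{k\in\Z^r}\xi^{\ell_0(m,k)}q^{Q(m,k)}\prod_j\bigl[\ell_j(m,k)+m_j\bigr]_{\varepsilon_j}.
\end{equation}
Here $\xi$ is a root of unity, the $\ell_j$ are integral linear forms, $m_j\in\Z$, and $Q$ is a rational quadratic polynomial with integral Hessian. We assume that the inequalities $\ell_j(0,k)\ge0$, $j\ge1$, have only the real solution $k=0$, so that the sum is finite. The minimal recurrence of $\mathsf S$ is a $q$-difference equation in $x=q^m$.

\begin{Proposition}\label{prop:multisum}
There are finitely many $q$-hypergeometric systems such that each composition factor of the minimal recurrence of $\mathsf S$ is a composition factor of one of them.
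\end{Proposition}

\begin{proof}
Work in one variable $u=q^{m+1}$, and let $V^\pm$ be the space $V$ of the integrand $(u;q)_\infty^{\pm1}$. The module generated by the sequence $[m]_-$ is a quotient of $V^+$. The module generated by $[m]_+$ contains the module $D$ of finitely supported sequences, and its quotient by $D$ is a quotient of $V^-$. The module $D$ is in turn a quotient of the space $V$ of the integrand $(u;q)_\infty(u;q)_\infty^{-1}$, by taking residues on $q^\Z$. Finally, $\xi^{\ell_0}q^Q$ generates a module isomorphic to that of a product of theta factors.

Pull these modules back by the forms $\ell_j$, and let $W$ be their tensor product over $R$. By right exactness, $W$ has a finite filtration whose graded pieces are quotients of spaces $V$. Multiplication maps $W$ to sequences which have finite support in $k$ for each $m$. So summation over $k$ is defined on $H^r(\Z^r,W)$, and its image contains $\mathsf S$. The functor $H^r(\Z^r,\cdot)$ is right exact, which proves the proposition.
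\end{proof}

By Theorems~\ref{thm:main} and~\ref{thm:factors}, for each $\gamma$ in a suitable $\Gamma(L)$, every composition factor of the recurrence of $\mathsf S$ has a $\gamma$-intertwiner to a factor of the transform of one of these systems. Sums of the form \eqref{eq:multisum} arise from the state sums for colored Jones polynomials \cite{GL}.

\section{Concluding remarks}\label{sec:remarks}

We have shown that every system defined by a Jackson integral is joined to its modular transforms by matrices of moderate growth on the cut planes. For Fuchsian systems this yields a transformation law for the connection matrix. Three questions are not settled here.

First, we proved \eqref{eq:cocycle} only when the domains share a real point. This does not include the relation coming from $S^4=1$, which is the four-term relation of \cite{GW}. Accordingly we have not shown that the matrices $J_\gamma$ can be made diagonal by normalizing the local solutions.

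Second, Theorem~\ref{thm:main} holds for irregular systems, but Theorem~\ref{thm:conn} assumes that the system is Fuchsian. In the irregular case one should relate $\Omega_\gamma$ to Borel-summed local solutions and their Stokes matrices.

Third, Theorem~\ref{thm:factors} allows the composition factors to be permuted, and we do not claim that every subquotient of a modular system is modular. So Proposition~\ref{prop:multisum} is only a step towards the separate conjecture of \cite{GW} that the recurrence of the colored Jones polynomial of a knot is modular.

\end{document}
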